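# Strong-coupling resonances and discrete scale invariance of polarized quadrupoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling behavior of the generalized scattering lengths that enter the pseudopotential of polarized quadrupoles with a hard core. We prove that the $s$-wave, $s$–$d$ and $p$-wave couplings obey one asymptotic formula, a superposition of cotangents fixed by a unitary operator on oscillator states. The resonance pattern is locally periodic in the classical action along the most attractive direction, and each period carries the same total strength. The pattern recurs, displaced by half a period, whenever the interaction strength is multiplied by $\exp(12\pi/\sqrt{151})\approx21.5$. The adiabatic WKB rule has $\sqrt{160}$ in place of $\sqrt{151}$ and is therefore not asymptotically exact.

## I. Introduction

The interactions of an ultracold gas are summarized by a few scattering lengths, which diverge whenever a bound state crosses the threshold. For an isotropic inverse-power tail, Gribakin and Flambaum showed that the scattering length of a deep potential has the form $\bar a+b\cot\Phi$ [1]. Here $\Phi$ is a WKB phase, and the tail alone fixes $\bar a$ and $b$.

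An anisotropic tail couples infinitely many partial waves. For dipoles, Ticknor and Bohn [2] and Roudnev and Cavagnero [3] classified the resonances by semiclassical quantization of adiabatic curves. Karman *et al.* used such curves to count near-threshold bound states [4]. Gao developed a quantum-defect theory for anisotropic tails [5].

For polarized quadrupoles, Deng, Zhang and Yi computed the generalized scattering lengths of a hard-core model [6]. They found series of broad and narrow resonances in $a_{00}$ and $a_{02}$ for bosons and in $a_{11}$ for fermions. Following Derevianko [7], they built a pseudopotential with these couplings. They also estimated the resonance positions by the adiabatic WKB method and noted that the estimate is not accurate. These results cover a finite range of strengths, and we know of no controlled counterpart of the Gribakin–Flambaum formula for this model.

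In this work, we prove such a formula for the short-range couplings of that pseudopotential, with all partial waves retained. A change of variables turns the zero-energy problem into scattering by a potential that depends only on direction. Such potentials were analyzed by Herbst [8], by Herbst and Skibsted [9], and by Hassell, Melrose and Vasy [10,11], whose description of outgoing waves is our main outside input. We then control the repeated reflection of these waves from the core. Describing a spectrum by a unitary round-trip operator is an idea of Bogomolny and of Doron and Smilansky [12].

Section II defines the model. Section III states the strong-coupling law and its consequences and then proves them. Section IV concludes.

## II. Formulation

We use the model of Ref. [6]. At zero energy,
$$-\nabla^2\psi+2g\,Y_{40}(\hat{\mathbf r})r^{-5}\psi=0\quad(r>r_c),\qquad \psi|_{r=r_c}=0,$$
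where $g>0$ is the strength called $\bar g_Q$ there. Define
$$\ell^3=\frac{4g}{7\sqrt\pi},\qquad R=\Big(\frac{\ell}{r_c}\Big)^{3/2},\qquad U=-\frac73P_4(\cos\theta),\qquad Q=\frac{9U}{4r^5}.$$
The equation becomes $-\nabla^2\psi=\ell^3Q\psi$. The function $U$ has its maximum $1$ at $\cos^2\theta_0=3/7$. We call this direction the valley. The number $R$ is the classical action along the valley from infinity to the core.

We work in one symmetry sector at a time and drop the azimuthal factor. For bosons, $m=0$, the parity is even, and $l,l'\in\{0,2\}$. For fermions, $m\in\{0,\pm1\}$, the parity is odd, and $l=l'=1$. We write $(f,f')=\int ff'$ and $\langle f,f'\rangle=(\bar f,f')$.

Let $p_l$ be $r^lY_{lm}$, cut off smoothly before the core, and let $F_l=(-\nabla^2-\ell^3Q)p_l$. Let $\psi_l$ be the solution for which $\psi_l-p_l$ decays and has finite kinetic energy. Since $rF_l\in L^2$, Hardy's inequality shows that $F_l$ can be paired with any such function. We set
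$$\ell^{\,l+l'+1}A_{ll'}(R)=(F_l,\psi_{l'}).\tag{1}$$
In the term $(F_l,p_{l'})$ the angular integral is done first. For $l=l'=2$, an element needed only as an auxiliary, we take the finite part of its power divergence.

By Green's formula, Eq. (1) does not depend on the cutoff. The cutoff can also be replaced by the hard-sphere solution, at the cost of a boundary term. With $r_c=1$, $z=R^2$ and $q_l=(r^l-r^{-l-1})Y_{lm}$, this gives
$$z^{(l+l'+1)/3}A_{ll'}=(2l+1)\delta_{ll'}-z(q_l,Qq_{l'})-z^2\sum_j\frac{(q_l,Qe_j)(q_{l'},Qe_j)}{1-z/z_j}.\tag{2}$$
Here $-\nabla^2e_j=z_jQe_j$ with $\int|\nabla e_j|^2=1$. These are the real eigenfunctions of the compact self-adjoint operator $(-\nabla^2)^{-1}Q$ on the finite-energy space.

Equation (2) is the zero-energy limit of the two-potential formula for the $K$ matrix relative to the hard sphere. Its first-order term vanishes for $l+l'<4$. Dividing by $(2l+1)!!(2l'+1)!!$ gives the couplings of Ref. [6]:
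$$a_{00}=\ell A_{00},\qquad a_{02}=\ell^3A_{02}/15,\qquad a_{11}=\ell^3A_{11}/9,$$
with one $a_{11}$ for each $|m|$.

Equation (2) also continues $A_{ll'}$ to $\operatorname{Re}R>0$, with simple poles at the real points $R_j=\sqrt{z_j}$. We call the residue $\Gamma_j^{ll'}$ the strength of the resonance. The matrix $\Gamma_j$ is positive semidefinite, so every pole of $a_{02}$ is a pole of $a_{00}$.

For the proofs we set $\ell=1$ and introduce $\rho=r^{-3/2}$ and $u=\sqrt{3/2}\,\rho^{1/6}\psi$. Spatial infinity becomes $\rho=0$, and the core becomes $\rho=R$. If the strength is multiplied by $\lambda^2$, which replaces $R$ by $\lambda R$, the equation is $H_\lambda u=0$ with
$$H_\lambda=H_0-\lambda^2U,\qquad H_0=-\partial_\rho^2+\frac{\frac49\mathbf L^2-\frac5{36}}{\rho^2}.$$
We write $H=H_1$ and take $p_l$ to vanish for $\rho\ge2$.

This transformation preserves the quadratic forms, so $\|u\|_E^2:=\langle u,H_0u\rangle=\int|\nabla\psi|^2$. By Hardy's inequality, this is equivalent to
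$$\int\big(\|u'\|^2+\rho^{-2}\|u\|^2+\rho^{-2}\|\mathbf Lu\|^2\big)\,d\rho,$$
where the norms inside the integral are angular. The dual norm is $\|\cdot\|_*$.

Let $\lambda=1+\zeta/R$, with $\zeta$ in a compact subset of the upper half-plane. For finite-energy $v$ on $(0,R)$ with $v(R)=0$, we have $\operatorname{Im}(\lambda^{-2}\langle v,H_\lambda v\rangle)=\operatorname{Im}(\lambda^{-2})\|v\|_E^2$. Hence
$$\|v\|_E\le CR\,\|H_\lambda v\|_*.\tag{3}$$

## III. Results

### A. Generalized scattering lengths at strong coupling

On $L^2(\mathbb R,dY)$, define
$$h=\tfrac12(-\partial_Y^2+\omega^2Y^2),\qquad\omega=\frac{\sqrt{151}}6,\qquad G_R=R^{-ih}e^{-iY^2/2}R^{-ih}.$$

**Strong-coupling law.** *In each sector there are real numbers $\bar A_{ll'}$, nonzero Schwartz functions $\varphi_l$, and a unitary operator $S$, all independent of $g$ and $r_c$, with the following property. Write*
$$W_R=-SG_R=\int_{[0,\pi)}e^{-2i\alpha}\,dP_R(\alpha),\qquad d\mu_R^{ll'}=\langle\varphi_l,dP_R\,\varphi_{l'}\rangle .$$
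*Then, as $R\to\infty$,*
$$A_{ll'}(R+\zeta)=\bar A_{ll'}+\int\cot(R+\zeta-\alpha)\,d\mu_R^{ll'}(\alpha)+o(1),\tag{4}$$
*uniformly for $\zeta$ in compact subsets of the upper half-plane.*

The Gribakin–Flambaum formula corresponds to a single point mass in Eq. (4). The imaginary part of $\zeta$ is a resolution in $R$, which may be fixed as small as desired.

The law also governs the real resonances. Let $\tau$ be continuous and compactly supported, with $\sum_n\tau(x+n\pi)=1$. Then, for every integer $k$,
$$\sum_j\Gamma_j^{ll'}\,\tau(R_j-R)\,e^{-2ikR_j}=\langle\varphi_l,W_R^k\varphi_{l'}\rangle+o(1).\tag{5}$$
This has three consequences.

*(i) Sum rule and gaps.* For $k=0$, the total strength in one period tends to the constant $\langle\varphi_l,\varphi_{l'}\rangle$, which is positive for $l=l'$. The support of $\tau$ can be any interval longer than $\pi$. Thus, for each $\epsilon>0$, every sufficiently distant interval of length $\pi+\epsilon$ in $R$ contains a resonance of $a_{00}$ and a resonance of each $a_{11}$.

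*(ii) Discrete scale invariance.* The operator $e^{-i\pi h/\omega}$ is $-i$ times the parity in $Y$. Therefore $W_{Re^{\pi/\omega}}=-W_R$, which shifts $\alpha$ by $\pi/2$. The pattern of strengths recurs, displaced by half a period, when $g/r_c^3$ is multiplied by
$$e^{2\pi/\omega}=e^{12\pi/\sqrt{151}}\approx21.5.$$
This factor is the same for bosons and fermions.

*(iii) Persistent clustering.* For $l=l'$ and $k=1$,
$$\langle\varphi_l,W_R\varphi_l\rangle=\sum_{n\ge0}b_n\,R^{-i(2n+1)\omega},\tag{6}$$
and this function is nonzero for almost every $R$. The strength therefore does not spread uniformly over the period, however many partial waves are mixed.

The adiabatic approximation gives different frequencies. In the harmonic approximation, the $n$th eigenvalue of $4\mathbf L^2/(9\rho^2)-U$ is $-1+(2n+1)\omega_{\rm ad}/\rho+O(\rho^{-2})$, with $\omega_{\rm ad}=\sqrt{160}/6$. The WKB phases of Ref. [6] are thus $R-(n+\frac12)\omega_{\rm ad}\ln R+{\rm const}+o(1)$. Assigning fixed summable strengths to these series produces Eq. (6) with $\omega_{\rm ad}$ in place of $\omega$. Since $\omega_{\rm ad}/\omega$ is irrational, no such assignment reproduces the true limit.

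### B. Scattering by the bare tail

We first remove the core and construct $S$ and $\varphi_l$. By reflection symmetry we restrict to $0<\theta<\pi/2$. With $s=\frac32(\theta-\theta_0)$,
$$U=1-\kappa s^2+O(s^3),\qquad\kappa=40/9,\qquad\omega^2=\kappa-\tfrac14.$$
The region $U>0$ lies within $30^\circ<\theta<71^\circ$. Let $X$ be the product of an angular and a radial cutoff. It is supported in $20^\circ<\theta<80^\circ$, $\rho>3$, and equals one for $25^\circ\le\theta\le75^\circ$, $\rho\ge4$.

For a Schwartz function $f$, define the outgoing and incoming valley waves
$$E_\pm[f]=X\sqrt{\frac{3}{2\sin\theta}}\;\rho^{1/4}e^{\pm i\rho\mp iY^2/4}\,(\rho^{\mp ih}f)(Y),\qquad Y=\sqrt\rho\,s.$$
Their angular norms tend to $\|f\|$, and $\overline{E_+[f]}=E_-[\bar f]$.

The substitution $u=(3\rho/2\sin\theta)^{1/2}\tilde u$ turns $H$ into
$$-\nabla_2^2-U+\frac{4m^2-1}{9\rho^2\sin^2\theta},\tag{7}$$
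where $\nabla_2^2$ is the planar Laplacian in the polar coordinates $(\rho,s)$. For $\tilde u=\rho^{-1/4}e^{i\rho}B(\ln\rho,Y)$, the terms of relative order $1/\rho$ cancel if
$$i\,\partial_{\ln\rho}B=\tfrac12\big[(-i\partial_Y+Y/2)^2+(\kappa-\tfrac14)Y^2\big]B.$$
This is solved by $B=e^{-iY^2/4}\rho^{-ih}f$. The shift $-\frac14$ comes from the narrowing of the wave along the valley, which the adiabatic approximation omits.

It follows that
$$HE_\pm[f]=e^{\pm i\rho}O(\rho^{-3/2}).\tag{8}$$
Here and below, such a bound refers to the angular norm and also holds after applying powers of $\rho\partial_\rho$. It is uniform for $f$ in bounded subsets of Schwartz space.

Extend Eq. (7) from the support of $X$ to an operator $\widetilde H=-\nabla_2^2+V$ on the plane. We take $V$ smooth and real, with $V=V_0(s)+V_2(s)/\rho^2$ at large $\rho$. We choose $V_0$ to have nondegenerate critical points and to be positive outside the original arc. Its only critical point with $V_0\le0$ is then the valley. Since $\kappa>1/4$, this is a *center* in the terminology of Ref. [10].

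For such an operator, the following facts are proved in Ref. [10] (see especially its Sec. 7, and Ref. [11]).

**(a)** The $L^2$ kernel of $\widetilde H$ is finite dimensional and consists of Schwartz functions. On its orthogonal complement, $(\widetilde H-i\epsilon)^{-1}$ is uniformly bounded from $(1+\rho)^{-3/4}L^2$ to $(1+\rho)^{3/4}L^2$ and has a limit as $\epsilon\downarrow0$.

**(b)** This limit maps a Schwartz function to an outgoing valley wave with a Schwartz profile $f$, plus a remainder in $(1+\rho)^{1/2}L^2$. If $f=0$, the image is a Schwartz function.

**(c)** For every Schwartz profile $f$, there is a function of this form that $\widetilde H$ maps to a Schwartz function.

Write $w\simeq0$ if
$$R^{-1}\int_1^R\big(\|w\|^2+\|w'\|^2+\rho^{-2}\|\mathbf Lw\|^2\big)\,d\rho\to0.$$
By Eq. (8) and the local energy estimate, the remainders in (b) and (c) satisfy this condition. Call a function *regular* if its energy is finite near $\rho=0$. A regular solution of $Hu=0$ carries no flux. Averaging the flux over $\rho$ gives
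$$u\simeq E_-[x]+E_+[f]\quad\Longrightarrow\quad\|x\|=\|f\|.\tag{9}$$

*Absence of bound solutions.* Consider $T=H_0^{-1}U$ on the finite-energy space of the half-line, initially on functions that vanish at large $\rho$. It is symmetric. Suppose $H_0v=\pm iUv$ with $v$ of finite energy. Test this equation against $\chi^2\bar v$, where $\chi$ is a cutoff at $\rho\sim R$. The real part gives $\|\chi v\|_E^2=\int\|\chi'v\|^2d\rho$, which tends to zero by Hardy's inequality. Thus $v=0$, and $T$ is essentially self-adjoint.

Dilations act unitarily and continuously on this space, and they rescale $T$. A nonzero eigenvalue would therefore give a continuous family of mutually orthogonal unit vectors, which is impossible. In particular, $Hu=0$ has no nonzero solution of finite energy.

*Outgoing solutions.* Let $F$ be either $F_l$ or a smooth, rapidly decreasing function supported within the support of $X$. We show that $Hu=F$ has a regular solution with $u\simeq E_+[f]$, by the usual compactness argument for limiting absorption. Put $u_\epsilon=(H-i\epsilon)^{-1}F$ and $N_\epsilon=\|(1+\rho)^{-1}u_\epsilon\|_{L^2}$.

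Consider a region where $U$ is negative and bounded away from zero. Test the equation against $\rho^{2n}\bar u_\epsilon$ times a cutoff. Because the cutoff has gradient $O(1/\rho)$, this bounds $\rho^nu_\epsilon$ in terms of $F$ and of $\rho^{n-1}u_\epsilon$ on a slightly larger region. By iteration and elliptic regularity, every Schwartz seminorm of
$$(\widetilde H-i\epsilon)Xu_\epsilon=XF+[H,X]u_\epsilon$$
is $O(N_\epsilon+1)$.

Statement (a) now bounds $(1+\rho)^{-3/4}u_\epsilon$ in $L^2$ by $C(N_\epsilon+1)$. Together with the local energy estimate, this makes $u_\epsilon/(N_\epsilon+1)$ precompact in the norm that defines $N_\epsilon$. By (b), its limits as $\epsilon\downarrow0$ are outgoing.

If $N_\epsilon$ were unbounded, one limit would be a nonzero regular solution of $Hu=0$ with no incoming part. Its outgoing profile would vanish by Eq. (9). By (b) it would then have finite energy, which we have excluded. Hence $N_\epsilon$ is bounded, and a subsequence of $u_\epsilon$ converges to the required solution.

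*The scattering data.* Taking $F=F_l$ and subtracting the result from $p_l$ gives a function $\Psi_l$ with
$$H\Psi_l=0,\qquad\Psi_l-p_l\ \text{regular},\qquad\Psi_l\simeq E_+[\varphi_l].$$
This defines $\varphi_l$.

Next take the complex conjugate of a function from (c), multiply it by $X$, and remove its source by an outgoing solution. For every Schwartz $x$, this gives a regular solution
$$\Psi[x]\simeq E_-[x]+E_+[Sx],$$
where $Sx$ is again Schwartz. By Eq. (9), $S$ is well defined, linear and isometric. Complex conjugation gives $S\,\overline{Sx}=\bar x$, so $S$ extends to a unitary operator. The regular solution $\bar\Psi_l-\Psi_l$ shows that
$$S\bar\varphi_l=-\varphi_l.$$

Finally, let $\Phi$ be any regular solution with incoming profile $x$. Since $H(\Psi_l-p_l)=-F_l$, Green's formula equates $(F_l,\Phi)$ with the constant Wronskian $(\Psi_l',\Phi)-(\Psi_l,\Phi')$ at $\rho>2$. Averaging this Wronskian gives
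$$(F_l,\Phi)=2i(\varphi_l,x)=-2i\langle\varphi_l,Sx\rangle.\tag{10}$$
Applying Eq. (10) to $\bar\Psi_{l'}-\Psi_{l'}$ shows that
$$(F_l,\Psi_{l'})=\bar A_{ll'}-i\langle\varphi_l,\varphi_{l'}\rangle\tag{11}$$
with $\bar A_{ll'}$ real. This defines $\bar A_{ll'}$.

### C. Reflection from the hard core

We now prove Eq. (4). It suffices to treat sequences $R\to\infty$ along which $\zeta$, $e^{2iR}$ and $R^{i\omega/2}$ converge. Along such a sequence,
$$M=-e^{2i(R+\zeta)}G_R$$
converges strongly to an operator $M_\infty$ of norm less than one.

Fix a Schwartz function $x$, and set
$$f=\varphi_{l'}+Sx,\qquad d=x-Mf,\qquad\Psi=\Psi_{l'}+\Psi[x],\qquad w=\Psi-E_+[f]-E_-[x].$$
Then $w\simeq0$, and $d$ stays in a bounded subset of Schwartz space.

Let $\chi$ be a smooth function of $t=\rho/R$, equal to one for $t\le\frac12$ and to zero near $t=1$. Our trial function is
$$u^{\rm tr}=\chi w+e^{i\zeta t}E_+[f]+e^{-i\zeta t}E_-[x]-(1-\chi)e^{-i\zeta t}E_-[d].$$
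It equals $\Psi$ for $\rho\le3$. It vanishes at $\rho=R$, because the definition of $M$ gives $e^{i\zeta}E_+[f]=-e^{-i\zeta}E_-[Mf]$ there.

We claim that, for $\lambda=1+\zeta/R$,
$$\|H_\lambda u^{\rm tr}\|_*\le R^{-1/2}\big(C\|d\|+o(1)\big),\tag{12}$$
with $C$ independent of $x$.

Two estimates are needed. If $D$ vanishes for $\rho\le3$, two integrations by parts against a test function give
$$\|e^{\pm i\rho}D\|_*\le C\big(\|D\|_{L^2}+\|D'\|_{L^2}+\|\rho D''\|_{L^2}\big).\tag{13}$$
Also, $1-U$ acts on a valley wave as $O(1/\rho)$. For a smooth amplitude $\beta(t)$, it follows that
$$H_\lambda(\beta E_\pm)=\beta HE_\pm-\frac2R\Big(\pm i\frac{d\beta}{dt}+\zeta\beta\Big)E_\pm+e^{\pm i\rho}O\Big(\frac1{R\rho}\Big).\tag{14}$$
By Eq. (13), the last term has dual norm $O(1/R)$. The remaining contributions to $H_\lambda u^{\rm tr}$ are as follows.

1. For $\beta=e^{\pm i\zeta t}$, the middle term of Eq. (14) vanishes. The first terms combine with $\chi Hw=-\chi(HE_+[f]+HE_-[x])$ to give $(e^{\pm i\zeta t}-\chi)HE_\pm$. By Eq. (8), these are $e^{\pm i\rho}O(R^{-1}\rho^{-1/2})$, with dual norm $O(R^{-1}\sqrt{\ln R})$.

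2. The term containing $d$ is supported in $\rho\ge R/2$. Equations (8), (13) and (14) bound its contribution by $CR^{-1/2}\|d\|+O(1/R)$.

3. The commutator with $\chi$ is $-2(\chi'w)'+\chi''w$, where primes denote $\rho$ derivatives. Its dual norm is at most $CR^{-1}\|w\|_{L^2(R/2,R)}=o(R^{-1/2})$.

4. The last contribution is $-(\lambda^2-1)\chi Uw$, and $Uw=H_0w-Hw$. Since $w\simeq0$, we have $\|\chi H_0w\|_*=o(R^{1/2})$. Equations (8) and (13) give $\|\chi Hw\|_*=O(1)$. This contribution is therefore $o(R^{-1/2})$.

This proves Eq. (12).

Let $u_l$ be the exact solution at strength $\lambda^2$, and put $F_l^\lambda=H_\lambda p_l$. The trial function with $x=0$ differs from $p_l$ by $O(R^{1/2})$ in the energy norm. Equations (3) and (12) then give $\|u_l-p_l\|_E\le CR^{1/2}$. By symmetry of $H_\lambda$,
$$(F_l^\lambda,u_{l'}-u^{\rm tr})=(u_l-p_l,H_\lambda u^{\rm tr}),$$
and the right side is at most $C\|d\|+o(1)$ in modulus.

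Equation (1) gives $(F_l^\lambda,u_{l'})=\lambda^{2(l+l'+1)/3}A_{ll'}(R+\zeta)$. Since $F_l^\lambda$ is supported in $\rho\le2$ and is affine in $\lambda^2$, we also have $(F_l^\lambda,u^{\rm tr})\to(F_l,\Psi)$. Using Eqs. (10) and (11), we obtain
$$\big|A_{ll'}(R+\zeta)-\bar A_{ll'}+i\langle\varphi_l,\varphi_{l'}+2Sx\rangle\big|\le C\|d\|+o(1).$$

Now let the Schwartz function $x$ approach $M_\infty(1-SM_\infty)^{-1}\varphi_{l'}$ in $L^2$. Then $\limsup\|d\|$ becomes arbitrarily small, and
$$A_{ll'}(R+\zeta)=\bar A_{ll'}-i\Big\langle\varphi_l,\frac{1+SM}{1-SM}\,\varphi_{l'}\Big\rangle+o(1).$$
Since $SM=e^{2i(R+\zeta)}W_R$, this is Eq. (4).

### D. Resonance strengths

It remains to prove Eq. (5), that $\varphi_l\ne0$, and the statement following Eq. (6).

*Convergence of the strengths.* For real numbers $v_l$, Eq. (2) shows that
$$-\lambda^{-2}\sum_{ll'}v_lv_{l'}\lambda^{2(l+l'+1)/3}A_{ll'}(\lambda R)$$
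has nonnegative imaginary part when $\operatorname{Im}\lambda^2>0$. It is thus a Herglotz function of $R(\lambda^2-1)/2=\zeta+\zeta^2/2R$. By Eq. (4), it converges along the sequences used above.

Convergence of Herglotz functions implies convergence of their spectral measures against continuous functions of compact support. Use $\cot x=\sum_n(x-n\pi)^{-1}$, and polarize in $v$ to obtain the off-diagonal element. For every such function $\tau$,
$$\sum_j\Gamma_j^{ll'}\tau(R_j-R)-\sum_n\int\tau(\alpha+n\pi-R)\,d\mu_R^{ll'}(\alpha)\to0.$$
Replacing $\tau(x)$ by $\tau(x)e^{-2ikx}$ gives Eq. (5).

*The outgoing profile does not vanish.* Suppose $\varphi_l=0$. By (b), $\Psi_l$ then decreases rapidly as $\rho\to\infty$. For $\lambda>0$, rescale it to a solution $\Psi^\lambda$ of $H_\lambda\Psi^\lambda=0$ with the same leading term $r^lY_{lm}$. The difference $y_\lambda=\Psi^\lambda-\Psi_l$ has finite energy, locally bounded in $\lambda$, and
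$$(1-\lambda^2T)y_\lambda=(\lambda^2-1)e,\qquad e=H_0^{-1}U\Psi_l.$$

Let $\nu$ be the spectral measure of $T$ in the vector $e$. Then $\int|1-\lambda^2t|^{-2}d\nu(t)$ is locally bounded for $\lambda\ne1$. Integrating over $\lambda$ shows that $\nu$ gives no weight to $t>0$, except possibly at $t=1$. That point is excluded because $T$ has no nonzero eigenvalue. Consequently $y_\lambda$ continues analytically to $\operatorname{Re}\lambda>0$, with $\|y_\lambda\|_E\le C|\lambda|^3$ for $\operatorname{Re}\lambda\ge1$.

Return to the original coordinates, so that $-\nabla^2\psi^\lambda=\lambda^2Q\psi^\lambda$, and take a ball $\mathcal B$ on which $Q\ge c>0$. Put $\lambda=1+i\eta$ with $|\eta|\ge1$. For a real weight $\vartheta$ supported in $\mathcal B$, test the equation against $\vartheta^2\overline{\psi^\lambda}$, divide by $\lambda$, and take the imaginary part. This yields
$$\|\nabla(\vartheta\psi^\lambda)\|^2+\eta^2\|\vartheta\psi^\lambda\|^2\le C\|\psi^\lambda\nabla\vartheta\|^2.$$

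Choose $\vartheta=\chi e^{\epsilon|\eta|\delta}$, where $\chi$ is a cutoff. The function $\delta\ge0$ is smooth, vanishes wherever $\chi\ne1$, and equals one on a smaller ball $\mathcal B'$. For small $\epsilon$, the term from $\nabla\delta$ is absorbed on the left, and
$$\|\psi^\lambda\|_{L^2(\mathcal B')}\le C|\lambda|^3e^{-\epsilon|\eta|}.$$

A bounded analytic function in a half-plane that decays exponentially along the boundary vanishes identically [13]. Applying this to $\lambda^{-3}\psi^\lambda$ shows that $\psi^1=0$ on $\mathcal B'$. Solutions are real analytic for $r>0$, so $\psi^1=0$ everywhere. This contradicts its behavior at infinity, and hence $\varphi_l\ne0$.

*The first harmonic does not vanish.* Expand $\varphi_l=\sum_nc_n|n\rangle$ in real eigenfunctions of $h$. The coefficients decrease rapidly. Since $S\bar\varphi_l=-\varphi_l$,
$$\langle\varphi_l,W_R\varphi_l\rangle=(\varphi_l,G_R\varphi_l)=\sum_{nn'}c_nc_{n'}J_{nn'}R^{-i\omega(n+n'+1)},$$
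where $J_{nn'}=\langle n|e^{-iY^2/2}|n'\rangle$. Only even $n+n'$ contribute, which gives Eq. (6). If $n$ is the lowest index with $c_n\ne0$, then $b_n=c_n^2J_{nn}$.

With $\sigma=1/(2\omega)=3/\sqrt{151}$, Mehler's formula gives
$$\sum_nJ_{nn}t^n=\big[(1-t)^2+i\sigma(1-t^2)\big]^{-1/2}.$$
This is a generating function of Legendre polynomials. Thus $|J_{nn}|=x^{1/2}|P_n(x)|$ with $x^2=151/160$, and
$$P_n(x)=x^n\sum_{k}\binom n{2k}\binom{2k}k\Big(-\frac9{604}\Big)^k.$$
After multiplication by $604^{\lfloor n/2\rfloor}$, the sum is an integer congruent to $1$ modulo $3$. Hence $J_{nn}\ne0$ for every $n$.

Equation (6) is therefore $R^{-i\omega}$ times a nonzero, absolutely convergent power series in $R^{-2i\omega}$. Such a series is nonzero almost everywhere on the unit circle [13]. This completes the proof.

## IV. Conclusion

We have obtained the strong-coupling limit of the couplings in the quadrupolar pseudopotential. A unitary round trip along the valley gives their values and resonance strengths at any fixed resolution in the action. This yields a sum rule, a bound on the gaps between resonances, and a discrete scale invariance with an exact scaling factor. The transverse frequency of the round trip is $\sqrt{151}/6$, so the adiabatic WKB phases acquire a logarithmically growing error.

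The result concerns zero energy and a spherical hard core, and we have not estimated its rate of convergence. The constants $\bar A_{ll'}$, the profiles $\varphi_l$ and the operator $S$ are defined by the bare tail but have not been evaluated numerically. We have proved that the oscillating part of Eq. (4) is nonzero for $a_{00}$ and $a_{11}$, but not for $a_{02}$. We also leave open whether $W_R$ has point spectrum, which bears on whether a broad resonance stays concentrated or breaks up into many narrow ones.
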